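\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}}\def\sK{{\mathfrak K}}\def\sV{{\mathfrak V}}
\def\dC{{\mathbb C}}\def\dN{{\mathbb N}}\def\dR{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\sa{{\mathfrak a}}\def\sb{{\mathfrak b}}\def\st{{\mathfrak t}}
\def\dom{{\rm dom\,}}\def\RE{{\rm Re\,}}\def\IM{{\rm Im\,}}
\def\wh{\widehat}
\newcommand\I{{\rm i}}
\newcommand\e{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Numerical ranges and Kato's square root problem]
{The numerical ranges for which Kato's square root problem has a positive answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

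\begin{abstract}
Kato asked whether $\dom T^{1/2}=\dom T^{*1/2}$ for every maximal accretive operator $T$ with numerical range in a sector. McIntosh showed that the answer is negative for sectors and positive for parabolas. This paper decides, for every closed convex set $\Omega\ne\dC$ and every $\alpha\in(0,1]$, whether $W(T)\cup\sigma(T)\subset\Omega$ forces $\dom T^\alpha=\dom T^{*\alpha}$. For $\alpha=\frac12$ this happens if and only if the width of $\Omega$ at distance $x$ is $O(x/\log\log x)$. For $\frac12<\alpha<1$ the criterion is an explicit integral test, and for $\alpha=1$ it is that $\Omega$ lies in a strip; in these two cases failure of the criterion allows even $\dom T^\alpha\cap\dom T^{*\alpha}=\{0\}$. We also characterize the square root property of an individual maximal sectorial operator by a triangular factorization and deduce a sharp stability theorem. Finally, we solve an open problem of Arlinski\u{\i} and Tretter by constructing maximal sectorial operators with $\dom T=\dom T^*$ whose real part is not selfadjoint.
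\end{abstract}

\maketitle

\section{Introduction}

The domains of a maximal accretive operator $T$ and of its adjoint may differ, and fractional powers measure by how much. Kato \cite{K1} proved that $\dom T^\alpha=\dom T^{*\alpha}$ for $\alpha<\frac12$ and asked whether equality persists at $\alpha=\frac12$, at least if the numerical range $W(T)$ lies in a sector. Lions \cite{Li} showed that a half-plane is not enough. McIntosh \cite{M72} and Gomilko \cite{Go} showed that a sector is not enough either, although $\dom T^{1/2}\cap\dom T^{*1/2}$ is always a core of both square roots \cite{K2}. The positive answer for elliptic operators in divergence form \cite{AHLMT}, see also \cite{BEH}, \cite{BR}, comes from harmonic analysis and not from the location of $W(T)$. At the upper end $\alpha=1$, Arlinski\u{\i} and Tretter \cite{AT} asked how $\dom T\cap\dom T^*$ depends on the numerical range. They found that sectors, half-planes and the whole plane all allow the same phenomena, including $\dom T\cap\dom T^*=\{0\}$.

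Less is known in the positive direction. If $W(T)$ and $\sigma(T)$ lie in a strip, then $T$ is a bounded perturbation of a multiple of a selfadjoint operator, and $\dom T=\dom T^*$. McIntosh \cite{M82} proved equality at $\alpha=\frac12$ if $W(T)$ lies in a parabola. Perturbation theorems based on integrating the resolvent identity, such as those of Gesztesy, Hofmann and Nichols \cite{GHN}, reach further. In terms of the width $w(x)$ of $W(T)$ at $\RE z=x$, arguments of this type lead to the Dini condition $\int^\infty w(x)x^{-2}\,dx<\infty$. This leaves the following question: \emph{Exactly which convex sets $\Omega$ have the property that $W(T)\cup\sigma(T)\subset\Omega$ forces $\dom T^\alpha=\dom T^{*\alpha}$, and what can happen for the other sets?}

In this paper we answer this question for all convex sets and all $\alpha\in(0,1]$. Apart from strips and half-planes, it suffices to consider
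\[
 \Omega=\{x+\I y:\ x\ge1,\ -f_-(x)\le y\le f_+(x)\}
\]
with positive concave functions $f_\pm$. With
\begin{equation}\label{wmh}
 w:=f_++f_-,\quad m:=\min\{f_+,f_-\},\quad
 h(x):=\inf_{s\ge1}\,m(s)\Big(w(x)+\frac{x\,m(s)}{s}\Big),
\end{equation}
our main result, Theorem \ref{main}, together with Kato's theorem, reads as follows.

\medskip
\begin{center}
\begin{tabular}{lll}
exponent & equality is forced if and only if & otherwise\\ \hline
\rule{0pt}{14pt}$0<\alpha<\frac12$ & no condition (Kato) & \\[1mm]
$\alpha=\frac12$ & $w(x)=O(x/\log\log x)$ & the domains may differ\\[1mm]
$\frac12<\alpha<1$ & $\int_1^\infty h(x)\,x^{2\alpha-3}\,dx<\infty$ & they may intersect in $\{0\}$\\[1mm]
$\alpha=1$ & $w$ is bounded & they may intersect in $\{0\}$
\end{tabular}
\end{center}
\medskip

\noindent
Thus the statement Kato asked for misses being true only by an iterated logarithm. By contrast, the trivial intersection $\dom T\cap\dom T^*=\{0\}$ found in \cite{AT} for sectors occurs in every convex set that does not fit into a strip. All our counter-examples have compact resolvent.

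Three further results accompany this classification. First, a coercive maximal sectorial operator has the square root property if and only if the bounded operator representing its form admits a bounded triangular factorization (Theorem \ref{fact}). Secondly, the square root property is stable under all form perturbations with
\[
 |\sb[u]|\le\varepsilon\|u\|_\sV^2+\exp(\e^{c/\varepsilon})\|u\|^2
\]
for small $\varepsilon$, even if the unperturbed operator is not selfadjoint (Theorem \ref{stab}); the double exponential is optimal. Thirdly, \cite[Open problem 7.4]{AT} asks whether $\frac12(T+T^*)$ is selfadjoint if $T$ is maximal sectorial and $\dom T=\dom T^*$. The answer is negative in every sector, and in fact whenever $w$ is unbounded (Theorem \ref{real}).

Our main tool is factorization along a chain of projections in the sense of Gohberg and Kre\u{\i}n \cite{GK}. Its use here is an abstract counterpart of the martingales and wavelets adapted to an accretive coefficient in \cite{CJS} and \cite{AuT}. The bisection in Section \ref{sec:stab} is a multiplicative version of the logarithmic bound for triangular truncation \cite{KP}. The use of the Hilbert matrix and of analytic dependence on a parameter in Section \ref{sec:counter} goes back to McIntosh \cite{M72}, \cite{M82}.

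The paper is organized as follows. Section \ref{sec:prelim} contains preliminaries and the main theorem, and Section \ref{sec:fact} the factorization criterion. Sections \ref{sec:stab} and \ref{sec:counter} prove sufficiency and necessity for $\alpha=\frac12$. Sections \ref{sec:suff} and \ref{sec:zero} do the same for $\alpha>\frac12$. Section \ref{sec:real} deals with the real part.

{\bf Notations.} All Hilbert spaces are complex. We write $W(T)$ and $\sigma(T)$ for the numerical range and the spectrum, $\st[u]:=\st(u,u)$ for a sesquilinear form $\st$, and $[\cdot,\cdot]_\alpha$ for complex interpolation. An operator is called invertible if it has a bounded, everywhere defined inverse. Further, $\dN_0:=\dN\cup\{0\}$ and $\lambda_j:=4^j$ for $j\in\dN_0$.

\section{Preliminaries and the main theorem}\label{sec:prelim}

In this section we recall the classical facts that we use and state the classification.

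\smallskip
\emph{Preliminaries.} \ If $T$ is $m$-accretive in a Hilbert space $\sH$, then by \cite{KH}, \cite{Li}
\begin{equation}\label{interp}
 \dom T^\alpha=[\sH,\dom T]_\alpha,\quad 0<\alpha\le1.
\end{equation}
If $T$ is $m$-sectorial, it is associated with a closed sectorial form $\st=\sa+\I\sb$ on a space $\sV$, where $\sa$ and $\sb$ are symmetric forms. The adjoint $T^*$ is associated with $\sa-\I\sb$, and $W(T)$ is dense in the numerical range of $\st$, see \cite[Chapt.~VI]{Kb}. We denote the selfadjoint operator associated with $\sa$ by $A$, so that $\sV=\dom A^{1/2}$. By \cite{Li}, \cite{K2},
\begin{equation}\label{sqrt}
 \dom T^{1/2}=\dom T^{*1/2}\iff\dom T^{1/2}=\sV\iff\dom T^{*1/2}=\sV.
\end{equation}
In this case $T$ is said to have the \emph{square root property}.

For a closed convex set $\Omega\subsetneq\dC$ let $\cC(\Omega)$ be the class of closed densely defined Hilbert space operators $T$ with $W(T)\cup\sigma(T)\subset\Omega$. We call $\Omega$ \emph{admissible} if
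\[
 \Omega=\{x+\I y:\ x\ge1,\ -f_-(x)\le y\le f_+(x)\}
\]
with concave, hence non-decreasing, functions $f_\pm:[0,\infty)\to(0,\infty)$. We then define $w$, $m$, $h$ by \eqref{wmh}. Each $f\in\{f_+,f_-,w,m,h\}$ is positive, concave and non-decreasing. Hence $f(x)/x$ is non-increasing and
\begin{equation}\label{conc}
 f(x)\le\frac{f(s)}s\,(x+s),\quad x\ge0,\ s>0.
\end{equation}
An admissible set lies in a sector. Therefore $T\in\cC(\Omega)$ if and only if $T$ is $m$-sectorial, $A\ge I$ and
\begin{equation}\label{formcond}
 -f_-(\sa[u])\le\sb[u]\le f_+(\sa[u]),\quad u\in\sV,\ \|u\|=1.
\end{equation}
Passing from $T$ to $T^*$ interchanges $f_+$ and $f_-$.

\smallskip
\emph{The main theorem.} \ The following theorem combines Corollary \ref{half} and Theorems \ref{counter}, \ref{suff} and \ref{zero}.

\begin{theorem}\label{main}
Let $\Omega$ be admissible and $\frac12\le\alpha\le1$. Then $\dom T^\alpha=\dom T^{*\alpha}$ for all $T\in\cC(\Omega)$ if and only if
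\begin{enumerate}
\item[{\rm (a)}] $w(x)=O(x/\log\log x)$ as $x\to\infty$, in the case $\alpha=\frac12$;
\item[{\rm (b)}] $\int_1^\infty h(x)\,x^{2\alpha-3}\,dx<\infty$, in the case $\frac12<\alpha<1$;
\item[{\rm (c)}] $w$ is bounded, in the case $\alpha=1$.
\end{enumerate}
If the condition holds, both domains equal $\dom A^\alpha$. If it fails, there exists $T\in\cC(\Omega)$ with compact resolvent such that $\dom T^{1/2}\ne\dom T^{*1/2}$ in case {\rm (a)}, and $\dom T^\alpha\cap\dom T^{*\alpha}=\{0\}$ in cases {\rm (b)} and {\rm (c)}.
\end{theorem}

\begin{remark}\label{reduce}
Theorem \ref{main} settles the question for every closed convex set $\Omega\ne\dC$. If we read $\dom T^\alpha$ as the right hand side of \eqref{interp}, the question is invariant under $T\mapsto cT+d$ with $c\ne0$.

If $\Omega$ lies in a strip, say $|\IM z|\le c$, then the form $\IM(Tu,u)$ is given by a bounded selfadjoint operator $K$. The symmetric operator $T-\I K$ is selfadjoint because $\sigma(T)\subset\Omega$, and so $\dom T=\dom T^*$. A half-plane contains a sector, so it forces equality precisely for $\alpha<\frac12$.

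In all other cases $\Omega$ is unbounded, has interior points and contains no line. After a rigid motion, $0$ is an interior point and the recession cone of $\Omega$ is a ray or a sector of opening $<\pi$, symmetric about $[0,\infty)$. Then $f_\pm(x):=\max\{y:x\pm\I y\in\Omega\}$, $x\ge0$, are positive and concave. The admissible set $\Omega_1=\Omega\cap\{\RE z\ge1\}$ satisfies $\Omega+d\subset\Omega_1\subset\Omega$ for large $d>0$, so the answers for $\Omega$ and $\Omega_1$ agree.
\end{remark}

\begin{example}
Let $0<p\le1$. For $f_\pm(x)=(1+x)^p$ the function $h(x)$ is comparable to $x^{\min\{2p,1\}}$ for $x\ge1$. Equality is forced at $\alpha=\frac12$ if and only if $p<1$, and at $\alpha>\frac12$ if and only if $\alpha<1-p$. For the one-sided set with $f_+(x)=(1+x)^p$ and $f_-=1$ we have $h=w$, and the last condition becomes $\alpha<1-\frac p2$. So for $\frac12<\alpha<1$ the width alone does not decide.
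\end{example}

\section{Maximal sectorial operators and triangular factorization}\label{sec:fact}

In this section we describe the domains of the fractional powers of an $m$-sectorial operator by means of Gaussian elimination.

Let $\Pi_j$, $j\in\dN_0$, be mutually orthogonal projections in $\sH$ with sum $I$; some of them may be zero. Put
\[
 Q_n:=\sum_{j\ge n}\Pi_j,\qquad \Lambda:=\sum_{j\ge0}2^j\,\Pi_j.
\]
For $s\in\dR$ let $\sH_s$ be the Hilbert space of sequences $u=(u_j)$, $u_j\in\Pi_j\sH$, with $\sum_j\lambda_j^{s}\|u_j\|^2<\infty$. Then $\sH_0=\sH$, the operator $\Lambda$ maps $\sH_{s+1}$ unitarily onto $\sH_s$, and $[\sH_r,\sH_s]_\alpha=\sH_{(1-\alpha)r+\alpha s}$. For a bounded form $\st$ on $\sH_1$ we define $\wh\st:\sH_1\to\sH_{-1}$ by $((\wh\st u)_j,v)=\st(u,v)$ for $v\in\Pi_j\sH$.

Throughout this section $T$ is $m$-sectorial and coercive, i.e.\ $A\ge cI$ for some $c>0$, and $\sV=\sH_1$. The latter can always be arranged by the \emph{spectral choice}: $\Pi_0$ and $\Pi_j$, $j\ge1$, are the spectral projections of $A$ for $[0,4)$ and $[\lambda_j,\lambda_{j+1})$. With this choice, $\sH_{2\alpha}=\dom A^\alpha$ for all $\alpha\ge0$. For any choice there is a bounded operator $B$ in $\sH$ with $\RE B\ge\delta I$, $\delta>0$, such that
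\[
 \st(u,v)=(B\Lambda u,\Lambda v),\qquad\wh\st=\Lambda B\Lambda,\qquad
 \dom T=\Lambda^{-1}B^{-1}\sH_1.
\]

An operator matrix $X=(X_{jk})$ with entries $X_{jk}:\Pi_k\sH\to\Pi_j\sH$ is \emph{upper triangular} if $X_{jk}=0$ for $j>k$, and \emph{lower triangular} if $X_{jk}=0$ for $j<k$. The matrices of either kind form a ring, since products involve only finite sums. A triangular matrix with invertible diagonal entries is invertible in its ring. We call a bounded operator \emph{factorizable} if it equals $UL$, where $U^{\pm1}$ are bounded and upper triangular and $L^{\pm1}$ are bounded and lower triangular.

\begin{lemma}\label{tri}
An upper triangular matrix with uniformly bounded entries acts boundedly in $\sH_s$ for every $s>0$. A lower triangular one does so for every $s<0$.
\end{lemma}

\begin{proof}
The $d$-th diagonal has norm at most $2^{-|s|d}\sup_{j,k}\|X_{jk}\|$ in $\sH_s$, and these bounds are summable over $d\in\dN_0$.
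\end{proof}

Let $R_n$ be the inverse of the compression of $B$ to $Q_n\sH$, extended by zero. Then
\begin{equation}\label{Rn}
 R_n=Q_nR_nQ_n,\qquad R_nBQ_n=Q_n=Q_nBR_n,\qquad\|R_n\|\le\delta^{-1}.
\end{equation}
Let $L_B$ be the matrix whose $n$-th row is $\Pi_nR_nB$.

\begin{theorem}\label{fact}
The matrix $L_B$ is lower triangular and defines an automorphism of $\sH_s$ for every $s<0$. Moreover,
\begin{enumerate}
\item[{\rm i)}] $\dom T^\alpha=\{u\in\sH:L_B\Lambda u\in\sH_{2\alpha-1}\}$ for $0<\alpha\le1$;
\item[{\rm ii)}] $\dom T^\alpha=\{u\in\sV:\wh\st u\in\sH_{2\alpha-2}\}$ for $\frac12<\alpha\le1$;
\item[{\rm iii)}] $T$ has the square root property if and only if $L_B$ is bounded and invertible in $\sH$, and this holds if and only if $B$ is factorizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L:=L_B$. We define matrices $Z$, $L$ by their rows and $M$, $U$ by their columns,
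\[
 Z_n:=\Pi_nR_n,\quad L_n=Z_nB,\qquad M_k:=(I-R_{k+1}B)\Pi_k,\quad U_k:=BM_k.
\]
All entries are uniformly bounded, and \eqref{Rn} gives
\[
 Z_n=Z_nQ_n,\qquad L_nQ_n=\Pi_n,\qquad M_k-\Pi_k=Q_{k+1}(M_k-\Pi_k),\qquad Q_{k+1}U_k=0.
\]
Thus $Z$, $U$ are upper triangular, and $L$, $M$ are lower triangular with identity diagonal. The operator $L_nM_k=Z_nU_k$ equals $Z_nQ_nU_k=0$ if $n>k$, and it equals $L_nQ_nM_k=\Pi_nM_k=\delta_{nk}\Pi_k$ if $n\le k$. Hence $LM=I$ and $ZU=I$ as matrices. The diagonal entries of $Z$ are invertible because $R_n$ is bounded and coercive in $Q_n\sH$. Therefore $M=L^{-1}$ and $U=Z^{-1}$.

By Lemma \ref{tri}, $L$ is an automorphism of $\sH_s$ for $s<0$, and $Z$ is an automorphism of $\sH_s$ for $s>0$. Since $LB^{-1}g=Zg$ row by row for $g\in\sH$, and $L$ is injective on sequences,
\begin{equation}\label{LB}
 L^{-1}\sH_s=B^{-1}\sH_s,\quad s>0.
\end{equation}

i) By \eqref{LB} with $s=1$, the operator $L\Lambda$ is an isomorphism of $\sH$ onto $\sH_{-1}$ and of $\dom T$ onto $\sH_1$. Interpolation and \eqref{interp} give the claim.

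ii) This follows from i) and \eqref{LB} with $s=2\alpha-1$, since $\wh\st=\Lambda B\Lambda$.

iii) By i), $\dom T^{1/2}=\Lambda^{-1}L^{-1}\sH$. This equals $\sV=\Lambda^{-1}\sH$ if and only if $L$ maps $\sH$ onto itself. By the closed graph theorem, the latter means that $L^{\pm1}$ are bounded in $\sH$. In this case $U=BL^{-1}$ and $U^{-1}=LB^{-1}$ are bounded as well, so $B$ is factorizable.

Conversely, let $B=U'L'$ be any factorization. By Lemma \ref{tri}, $U'$ is an automorphism of $\sH_1$ and $L'$ is one of $\sH_{-1}$. Hence $L'\Lambda$ is an isomorphism of $\sH$ onto $\sH_{-1}$ and of $\dom T$ onto $\sH_1$. Interpolation yields $\dom T^{1/2}=\Lambda^{-1}L'^{-1}\sH=\sV$.
\end{proof}

\begin{remark}
For $\alpha<\frac12$, claim i) gives $\dom T^\alpha=\sH_{2\alpha}=\dom T^{*\alpha}$. This is Kato's theorem in the sectorial case.
\end{remark}

\section{Stability results for $\dom T^{1/2}=\dom T^{*1/2}$}\label{sec:stab}

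In this section we prove the stability theorem and the sufficiency of condition (a). The point of the following lemma is that elimination does not increase the distance to the identity.

\begin{lemma}\label{step}
Let $C=(C_{jk})$ be a bounded operator in $\sK_1\oplus\sK_2$ such that $C_{22}$ is invertible, and let $C':=C_{11}-C_{12}C_{22}^{-1}C_{21}$. Then
\begin{equation}\label{schur}
 C=\begin{bmatrix}I&C_{12}C_{22}^{-1}\\0&I\end{bmatrix}
 \begin{bmatrix}C'&0\\0&C_{22}\end{bmatrix}
 \begin{bmatrix}I&0\\C_{22}^{-1}C_{21}&I\end{bmatrix}.
\end{equation}
If $\|C-I\|\le\eta\le\frac12$, then the outer factors and their inverses differ from $I$ by at most $2\eta$ in norm, and $\|C'-I\|\le\eta$, $\|C_{22}-I\|\le\eta$.
\end{lemma}

\begin{proof}
Only the bound for $C'$ needs a proof. For $x\in\sK_1$ put $y:=-C_{22}^{-1}C_{21}x$. Then $(C-I)(x,y)=((C'-I)x,-y)$, and hence
\[
 \|(C'-I)x\|^2+\|y\|^2\le\eta^2\big(\|x\|^2+\|y\|^2\big).\qedhere
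\]
\end{proof}

\begin{proposition}\label{loglog}
Let $C$ be a bounded operator in $\sH$ whose compressions $C_n$ to $Q_n\sH$ are invertible for all $n\in\dN_0$. If $\|C_n-I\|=O(1/\log n)$, then $C$ is factorizable.
\end{proposition}

\begin{proof}
Apply \eqref{schur} to $C_n$ in $\Pi_n\sH\oplus Q_{n+1}\sH$. The Schur complement is invertible because $C_n$ is, so $C_n$ is factorizable if $C_{n+1}$ is. It therefore suffices to factorize $C_{n_0}$, where $n_0\ge2$ and $c>0$ are chosen such that
\[
 \|C_n-I\|\le\frac c{\log_2n}\le\frac12,\quad n\ge n_0.
\]
Put $n_{k+1}:=n_k^2$ and $\eta_k:=c/\log_2n_k=2^{-k}\eta_0$.

First we apply Lemma \ref{step} to $C_{n_k}$ in $(Q_{n_k}-Q_{n_{k+1}})\sH\oplus Q_{n_{k+1}}\sH$ for $k=0,1,\dots$. Extending the outer factors by the identity, we obtain
\[
 C_{n_0}=U^{(0)}\cdots U^{(k)}\big(D_0\oplus\dots\oplus D_k\oplus C_{n_{k+1}}\big)L^{(k)}\cdots L^{(0)}.
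\]
Here $\|D_k-I\|\le\eta_k$, and $(U^{(k)})^{\pm1}$, $(L^{(k)})^{\pm1}$ are upper and lower triangular, respectively, and within $2\eta_k$ of $I$. Since $\sum_k\eta_k<\infty$, both products and their inverses converge in norm. The middle factor converges in norm to $D:=\bigoplus_kD_k$. It remains to factorize $D$.

The operator $D_k$ involves fewer than $n_{k+1}$ indices $j$. Split this interval of indices into two halves and apply Lemma \ref{step}. Then do the same for both diagonal blocks simultaneously, and so on. All diagonal blocks stay within $\eta_k$ of the identity. After at most $\lceil\log_2n_{k+1}\rceil\le3\log_2n_k$ rounds every block involves a single index. Each round contributes one upper and one lower triangular factor, which together with their inverses have norm at most $1+2\eta_k$. Hence $D_k=U_kD_k'L_k$ with a diagonal $D_k'$, $\|D_k'-I\|\le\frac12$, and
\[
 \|U_k^{\pm1}\|,\ \|L_k^{\pm1}\|\le(1+2\eta_k)^{3\log_2n_k}\le\e^{6c}.
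\]
These bounds do not depend on $k$, so $D$ is factorizable.
\end{proof}

\begin{theorem}\label{stab}
Let $T_0$ be an $m$-sectorial operator with the square root property and with closed form $\st_0$ on $\sV$. Let $\sb$ be a sesquilinear form on $\sV$, not necessarily symmetric, such that for some $c>0$ and all sufficiently small $\varepsilon>0$
\begin{equation}\label{doubleexp}
 |\sb[u]|\le\varepsilon\|u\|_\sV^2+\exp(\e^{c/\varepsilon})\|u\|^2,\quad u\in\sV.
\end{equation}
Then, for all large $\mu>0$, the $m$-sectorial operator $T$ associated with $\st_0+\sb+\mu$ satisfies $\dom T^{1/2}=\dom T^{*1/2}=\sV$.
\end{theorem}

\begin{proof}
By \eqref{interp} we may replace $T_0$ by $T_0+I$ and assume that $T_0$ is coercive. For large $\mu$ the form $\st_0+\sb+\mu$ is bounded and coercive on $\sV$. Choose projections $\Pi_j$ with $\sH_1=\sV$, and let $B_0$ and $B=B_0+G$ be the operators that correspond to $T_0$ and $T$ as in Section \ref{sec:fact}. For $u\in Q_n\sH\cap\sV$ we have $\|u\|^2\le4^{-n}\|\Lambda u\|^2$. So \eqref{doubleexp} with $\varepsilon=c/\log n$ yields, for large $n$,
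\[
 |(G\Lambda u,\Lambda u)|\le\frac{c}{\log n}\|u\|_\sV^2+(\e^n+\mu)\,4^{-n}\|\Lambda u\|^2.
\]
The norm of an operator is at most twice its numerical radius, and hence $\|Q_nGQ_n\|=O(1/\log n)$.

By Theorem \ref{fact} there is a factorization $B_0=U_0L_0$. Put
\[
 C:=U_0^{-1}BL_0^{-1}=I+U_0^{-1}GL_0^{-1}.
\]
Triangularity gives $Q_nU_0^{\pm1}=Q_nU_0^{\pm1}Q_n$ and $L_0^{\pm1}Q_n=Q_nL_0^{\pm1}Q_n$. Therefore $C_n$ is the product of the compressions of $U_0^{-1}$, $B$ and $L_0^{-1}$, each of which is invertible, and
\[
 \|C_n-I\|\le\|U_0^{-1}\|\,\|Q_nGQ_n\|\,\|L_0^{-1}\|=O(1/\log n).
\]
By Proposition \ref{loglog}, $C=UL$ is factorizable. Then so is $B=(U_0U)(LL_0)$, and Theorem \ref{fact} iii) applies.
\end{proof}

\begin{corollary}\label{half}
If $\Omega$ is admissible and $w(x)=O(x/\log\log x)$, then every $T\in\cC(\Omega)$ has the square root property.
\end{corollary}

\begin{proof}
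Let $w(s)/s\le c/\log\log s$ for large $s$. For small $\varepsilon$ put $s:=\exp(\e^{c/\varepsilon})$. By \eqref{formcond} and \eqref{conc},
\[
 |\sb[u]|\le\frac{w(s)}s\big(\sa[u]+s\|u\|^2\big)\le\varepsilon\,\sa[u]+s\|u\|^2.
\]
Theorem \ref{stab}, with $T_0=A$ and the perturbation $\I\sb$, shows that $T+\mu I$ has the square root property. By \eqref{interp}, so has $T$.
\end{proof}

\begin{example}
Let $T_0$ have the square root property in an $L^2$-space over an arbitrary measure space, and suppose that $\sV\subset L^{2r/(r-1)}$ for some $r\in(1,\infty)$. Let $q$ be a complex potential such that $|q|\log\log|q|$ is $r$-integrable on $\{|q|>\e^\e\}$. Splitting $q$ at height $s$ gives $\int|q||u|^2\le K(\log\log s)^{-1}\|u\|_\sV^2+s\|u\|^2$. So the form sum of $T_0$ and $q+\mu$ has the square root property for large $\mu$.
\end{example}

\section{Maximal sectorial operators with $\dom T^{1/2}\ne\dom T^{*1/2}$}\label{sec:counter}

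In this section we show that condition (a) is necessary. In particular, $\e^{c/\varepsilon}$ in \eqref{doubleexp} cannot be replaced by $\e^{\omega(\varepsilon)/\varepsilon}$ with $\omega(\varepsilon)\to\infty$ as $\varepsilon\to0$, even for selfadjoint $T_0$.

\begin{theorem}\label{counter}
Let $\Omega$ be admissible and $\limsup_{x\to\infty}w(x)x^{-1}\log\log x=\infty$. Then there exists $T\in\cC(\Omega)$ with compact resolvent such that $\dom T^{1/2}\ne\dom T^{*1/2}$.
\end{theorem}

\begin{proof}
For $n\ge3$ put
\[
 x_n:=16^n,\qquad\delta_n:=\min\Big\{\frac12,\ \frac{w(x_n)}{12\,x_n}\Big\},
\]
and choose a sign $\sigma_n=\pm$ with $f_{\sigma_n}(x_n)\ge\frac12w(x_n)$. Since $w(x)/x$ is non-increasing, the assumption implies that $\delta_n\log n$ is unbounded.

In $\ell^2(\{n+1,\dots,2n\})$, with the coordinate projections $\Pi_j$, let $G_n$ be the matrix with zero diagonal and entries $1/(j-k)$ for $j\ne k$. By Hilbert's inequality, $\|G_n\|\le\pi$. Testing its strictly lower triangular part $G_n^-$ on a constant vector gives
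\[
 \|G_n^-\|\ge\frac1n\sum_{d=1}^{n-1}\frac{n-d}d\ge\log n-1.
\]
Consider
\[
 B_n(z):=\beta_nI+\frac{z\delta_n}\pi\,G_n,\qquad\beta_n:=1+2\I\sigma_n\delta_n,\quad|z|<2.
\]
These matrices are coercive, so $L_{B_n(z)}$ is holomorphic in $z$. Expanding its rows $\Pi_jR_jB_n(z)$ at $z=0$, we find
\[
 L_{B_n(z)}=I+\frac{z\delta_n}{\pi\beta_n}\,G_n^-+O(z^2).
\]
By Cauchy's estimate there is $z_n$ with $|z_n|=1$ such that $B_n:=B_n(z_n)$ satisfies
\begin{equation}\label{big}
 \|L_{B_n}\|\ge\frac{\delta_n(\log n-1)}{\sqrt2\,\pi}.
\end{equation}

For a unit vector $u$ we have $(B_n\Lambda u,\Lambda u)=r(\beta_n+\zeta)$ with $r=\|\Lambda u\|^2\in[4,x_n]$ and $|\zeta|\le\delta_n$. The real part of this number is at least $r/2\ge1$. Its imaginary part has the sign $\sigma_n$ and modulus at most
\[
 3\delta_nr\le\frac r2\,\frac{f_{\sigma_n}(x_n)}{x_n}\le f_{\sigma_n}\Big(\frac r2\Big).
\]
Hence the numerical range of $\Lambda B_n\Lambda$ lies in $\Omega$.

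Now choose $n_k$ with $n_{k+1}\ge2n_k$ and $\delta_{n_k}\log n_k\to\infty$. The index intervals $\{n_k+1,\dots,2n_k\}$ are disjoint. Let $\sH$ be the $\ell^2$-space over their union, with $\Pi_j:=0$ for all other $j$, and let $B:=\bigoplus_kB_{n_k}$. Then $B$ is bounded and $\RE B\ge\frac12I$. The operator $T=\Lambda B\Lambda$ belongs to $\cC(\Omega)$ because $\Omega$ is closed and convex, and it has compact resolvent because $\Lambda^{-1}$ is compact. By \eqref{big}, $L_B=\bigoplus_kL_{B_{n_k}}$ is unbounded. The claim follows from Theorem \ref{fact} iii).
\end{proof}

\section{Maximal sectorial operators with $\dom T^\alpha=\dom T^{*\alpha}$, $\alpha>\frac12$}\label{sec:suff}

In this section we prove that conditions (b) and (c) are sufficient. Since $h(x)\le h(4x)\le4h(x)$, condition (b) is equivalent to
\begin{equation}\label{series}
 \sum_{j\ge0}h(\lambda_j)\,\lambda_j^{2\alpha-2}<\infty.
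\end{equation}

\begin{theorem}\label{suff}
Let $\Omega$ be admissible and $T\in\cC(\Omega)$. Suppose that $\frac12<\alpha<1$ and \eqref{series} holds, or that $\alpha=1$ and $w$ is bounded. Then $\dom T^\alpha=\dom T^{*\alpha}=\dom A^\alpha$.
\end{theorem}

\begin{proof}
If $w$ is bounded, then $\sb$ is a bounded form in $\sH$, and the claim for $\alpha=1$ is clear. Let $\alpha<1$, and make the spectral choice of the $\Pi_j$. Below, $K$ denotes constants depending only on $\Omega$.

Fix $j\in\dN_0$ and $s\in[1,\lambda_j]$. Choose a sign $\sigma$ with $f_\sigma(s)=m(s)$, and put
\[
 \sa_s(u,v):=\frac{m(s)}s\big(\sa(u,v)+s(u,v)\big).
\]
By \eqref{formcond} and \eqref{conc}, the form $\sa_s-\sigma\sb$ is non-negative. The Cauchy--Schwarz inequality for this form and for $\sa_s$ yields
\[
 |\sb(u,v)|^2\le4\big(\sa_s[u]+|\sb[u]|\big)\big(\sa_s[v]+|\sb[v]|\big).
\]
If $\sa[u]\le1$, then $\|u\|\le1$, and the first bracket is at most $2m(s)+2w(1)\le Km(s)$. If $v\in\Pi_j\sH$ is a unit vector, then $\sa[v]\le4\lambda_j$, and the second bracket is at most $5\lambda_jm(s)/s+4w(\lambda_j)$.

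We now minimize over $s\in[1,\lambda_j]$. For $s>\lambda_j$ the expression under the infimum defining $h(\lambda_j)$ is at least $m(\lambda_j)w(\lambda_j)$, which is at least half its value at $s=\lambda_j$. So the restriction on $s$ costs at most a factor $2$, and
\[
 \|(\wh\sb u)_j\|^2\le Kh(\lambda_j)\,\sa[u],\quad u\in\sV,\ j\in\dN_0.
\]
By \eqref{series}, $\wh\sb$ maps $\sV$ into $\sH_{2\alpha-2}$. Theorem \ref{fact} ii), applied to $T$ and to $T^*$, shows that both domains are equal to
\[
 \{u\in\sV:\wh\sa u\in\sH_{2\alpha-2}\}=\sH_{2\alpha}=\dom A^\alpha.\qedhere
\]
\end{proof}

\section{Maximal sectorial operators with $\dom T^\alpha\cap\dom T^{*\alpha}=\{0\}$}\label{sec:zero}

In this section we show that the intersection can be trivial as soon as (b) or (c) fails. Throughout, $\Omega$ is admissible, $\frac12<\alpha\le1$ and $\theta:=2-2\alpha\in[0,1)$. We assume that the series \eqref{series} diverges if $\alpha<1$, and that $w$ is unbounded if $\alpha=1$.

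\begin{lemma}\label{select}
There exist $\rho\in(0,1)$, a set $J\subset\dN_0$ and numbers $c_j>0$, $j\in J$, such that, with $\gamma_j:=2^{-j}c_j$,
\begin{gather}
 c_j^2\le h(\lambda_j),\qquad\sum_{j\in J}c_j^2\lambda_j^{-\theta}=\infty,\label{sel1}\\
 c_j\le\rho\,c_k,\quad\gamma_k\le\rho\,\gamma_j\qquad\text{for }j,k\in J,\ j<k.\label{sel2}
\end{gather}
\end{lemma}

\begin{proof}
If $\theta=0$, put $c_j^2:=\min\{h(\lambda_j),2^j\}$. Since $h\ge m(1)w$, we have $c_j\to\infty$ and $\gamma_j\to0$, and any sufficiently sparse infinite set $J$ will do.

Let $\theta>0$. Put $\omega_j:=\min\{1,h(\lambda_j)\lambda_j^{-\theta}\}$, so that $\sum_j\omega_j=\infty$. With $\eta:=\frac12\min\{\theta,1-\theta\}$ define
\[
 J:=\big\{j\in\dN_0:\ \omega_k\le4^{\eta|k-j|}\omega_j\text{ for all }k\in\dN_0\big\},\qquad c_j^2:=\omega_j\lambda_j^\theta.
\]
For fixed $i$, the sequence $j\mapsto4^{-\eta|i-j|}\omega_j$ tends to $0$ and attains its maximum at some $j$. By the triangle inequality this $j$ belongs to $J$, and $\omega_i\le4^{-\eta|i-j|}\omega_j$. Summing over $i$ shows that $\sum_{j\in J}\omega_j=\infty$, which proves \eqref{sel1}. For $j<k$ in $J$, both $c_j^2/c_k^2$ and $\gamma_k^2/\gamma_j^2$ are at most $4^{-\eta(k-j)}$. So \eqref{sel2} holds with $\rho=2^{-\eta}$.
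\end{proof}

The series in \eqref{sel1} diverges on at least one of the two sets $\{j\in J:f_\pm(\lambda_j)\ge\frac12w(\lambda_j)\}$. Our goal is symmetric in $T$ and $T^*$. So, after shrinking $J$ and possibly reflecting $\Omega$, we may assume that
\begin{equation}\label{sign}
 w(\lambda_j)\le2f_+(\lambda_j),\quad j\in J.
\end{equation}
By \eqref{sel2}, a finite sum of distinct terms $c_j^2$, or any sum of distinct terms $\gamma_j^2$, is at most $K:=(1-\rho^2)^{-1}$ times its largest term.

Let $\sH:=\ell^2(J)$ with standard basis $(e_j)$ and coordinate projections $\Pi_j$, and let $\sa[u]:=\sum_j\lambda_j|u_j|^2$ on $\sV=\sH_1$. Since $(\gamma_j)\in\ell^2$, we have $\sum_jc_j|u_j|<\infty$ for $u\in\sV$. For $j\in J$ let $n(j)$ be the least $n\in\dN_0$ with $c_j^2<2^{n+1}w(\lambda_j)$. For $F\subset J$, $\xi\in\dC$ and $u\in\sV$ define
\[
 F_n:=\{j\in F:n(j)=n\},\qquad\zeta_n(u):=2^{-n/2}\sum_{j\in F_n}c_ju_j,
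\]
and
\begin{align*}
 q_F(\xi,u)&:=\sum_{n\ge0}\Big(\big|2^{n/2}\xi+\zeta_n(u)\big|^2-2^n|\xi|^2\Big)\\
 &\phantom{:}=2\,\RE\Big(\overline\xi\sum_{j\in F}c_ju_j\Big)+\sum_{n\ge0}|\zeta_n(u)|^2.
\end{align*}

\begin{lemma}\label{qbound}
There is a constant $K_1$, independent of $F$, such that for $|\xi|\le1$, $u\in\sV$, $\|u\|=1$ and $x:=\sa[u]$,
\[
 -K_1\,m(x)\le q_F(\xi,u)\le K_1\,f_+(x).
\]
\end{lemma}

\begin{proof}
For $j\in F_n$, \eqref{sign} gives $2^{-n}c_j^2\le4f_+(\lambda_j)$. We treat the indices with $\lambda_j\le x$ and those with $\lambda_j>x$ separately and bound each sum by $K$ times its largest term. Since $f_+$ is non-decreasing and $f_+(x)/x$ is non-increasing, this gives
\[
 \sum_{j\in F_n}\frac{2^{-n}c_j^2}{\lambda_j+x}
 \le\frac1x\sum_{j\in F_n,\,\lambda_j\le x}2^{-n}c_j^2+\sum_{j\in F_n,\,\lambda_j>x}2^{-n}\gamma_j^2
 \le8K\,\frac{f_+(x)}x.
\]
The Cauchy--Schwarz inequality now yields
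\begin{equation}\label{zeta}
 \sum_n|\zeta_n(u)|^2\le8K\,\frac{f_+(x)}x\sum_{j\in F}(\lambda_j+x)|u_j|^2\le16Kf_+(x).
\end{equation}

The $n$-th summand in the definition of $q_F$ is bounded below both by $-2^n$ and by $-2\sum_{j\in F_n}c_j|u_j|$. We use the first bound for $n=0$ and for those $n$ with $2^n\le2m(x)$. These terms contribute at least $-1-4m(x)$. For every other $n$ and $j\in F_n$, the minimality of $n(j)$ and the choice $s=x$ in the definition of $h(\lambda_j)$ give
\[
 2m(x)w(\lambda_j)<c_j^2\le m(x)w(\lambda_j)+\lambda_j\frac{m(x)^2}x.
\]
Hence $\gamma_j^2\le2m(x)^2/x$. Summing over all these $j$, we obtain
\[
 \sum c_j|u_j|\le\Big(\sum\gamma_j^2\Big)^{1/2}x^{1/2}\le\sqrt{2K}\,m(x).
\]
As $1\le m(x)/m(1)$, the lower bound follows. The upper bound follows from the lower bound for $q_F(-\xi,u)$, from \eqref{zeta} and from
\[
 q_F(\xi,u)+q_F(-\xi,u)=2\sum_n|\zeta_n(u)|^2.\qedhere
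\]
\end{proof}

\begin{theorem}\label{zero}
Under the assumptions of this section there exists $T\in\cC(\Omega)$ with compact resolvent such that $\dom T^\alpha\cap\dom T^{*\alpha}=\{0\}$.
\end{theorem}

\begin{proof}
Split $J$ into disjoint sets $J_\nu$, $\nu\in\dN$, on each of which the series in \eqref{sel1} diverges. Let $k:\dN\to J$ take every value infinitely often, and define a symmetric form on $\sV$ by
\[
 \sb[u]:=\frac1{K_1}\sum_{\nu\ge1}2^{-\nu}\,q_{J_\nu}(u_{k(\nu)},u).
\]
By Lemma \ref{qbound}, \eqref{formcond} holds. So the operator $T$ associated with $\sa+\I\sb$ belongs to $\cC(\Omega)$. It has compact resolvent because $\sV$ is compactly embedded in $\sH$.

Let $u\in\dom T^\alpha\cap\dom T^{*\alpha}$. By Theorem \ref{fact} ii), both $\wh\sa u\pm\I\wh\sb u$ belong to $\sH_{-\theta}$, and hence
\begin{equation}\label{regular}
 \sum_{j\in J}\lambda_j^{-\theta}|\sb(u,e_j)|^2<\infty.
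\end{equation}
Put $\tau_\nu:=\sum_{i\in J_\nu}c_i|u_i|$, so that $\sum_\nu\tau_\nu<\infty$. For $j\in J_\nu$, polarization gives
\[
 K_1\,\sb(u,e_j)=2^{-\nu}c_j\big(u_{k(\nu)}+\varepsilon_j\big)+r_j,
\]
where
\[
 \varepsilon_j:=2^{-n(j)}\sum_{i\in J_\nu,\,n(i)=n(j)}c_iu_i,\qquad
 r_j:=\sum_{\mu:\,k(\mu)=j}2^{-\mu}\sum_{i\in J_\mu}c_iu_i.
\]
Here $|\varepsilon_j|\le\tau_\nu$ and $(r_j)\in\ell^1(J)$. If $|u_{k(\nu)}|>\tau_\nu$ for some $\nu$, then \eqref{regular} would imply $\sum_{j\in J_\nu}c_j^2\lambda_j^{-\theta}<\infty$, contrary to the choice of $J_\nu$. Thus $|u_{k(\nu)}|\le\tau_\nu$ for all $\nu$. Since $\tau_\nu\to0$ and $k$ takes every value infinitely often, $u=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Maximal sectorial operators with $\dom T=\dom T^*$ and non-selfadjoint real part}\label{sec:real}

In this last section we solve \cite[Open problem 7.4]{AT}. If $w$ is bounded, then $\frac12(T+T^*)=A$ is selfadjoint for all $T\in\cC(\Omega)$. No other admissible set has this property, even if $\dom T=\dom T^*$ is assumed.

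\begin{theorem}\label{real}
Let $\Omega$ be admissible with $w$ unbounded, and let $n\in\dN$. Then there exists $T\in\cC(\Omega)$ with compact resolvent such that $\dom T=\dom T^*$ and $\frac12(T+T^*)$ is a closed symmetric operator with deficiency indices $(n,n)$.
\end{theorem}

\begin{proof}
We may assume that $f_+$ is unbounded. Then $g(x):=\frac18\min\{f_+(x),\sqrt x\}$ is concave and unbounded.

Let $\mu$ be a M\"obius map of the unit disc onto the disc with diameter $[-\I\pi/2,\,2n\pi\I]$ such that $\mu(0)=0$, and let
\[
 \varphi(z):=\e^{\mu(z)}=1+\sum_{d\ge1}\varphi_dz^d,\qquad c:=\sum_{d\ge1}|\varphi_d|.
\]
The function $\varphi$ is holomorphic and has no zeros in a neighbourhood of the closed unit disc. The function $1+\varphi$ has exactly $n$ zeros in the open disc, all of them simple, and none on the circle.

Choose $4\le p_0<p_1<\dots$ growing so fast that $p_j/p_{j+1}\to0$ and
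\[
 \sum_{j\ge1}\frac{c^2p_{j-1}^2}{2g(p_j)}\le\delta:=\frac12\min\{1,m(1)\}.
\]
In $\ell^2(\dN_0)$ let $P:={\rm diag}\,(p_j)$, let $S$ be the unilateral shift, and define
\[
 T:=\varphi(S)P+\I g(P),\qquad\dom T:=\dom P.
\]

First we determine $T^*$. The operator $Y:=PS^*P^{-1}$ is a backward shift with weights $p_j/p_{j+1}$, and hence a compact contraction. With $\psi(z):=\overline{\varphi(\overline z)}$, the power series of $\psi^{\pm1}$ give
\[
 \psi(S^*)^{\pm1}P^{-1}=P^{-1}\psi(Y)^{\pm1}.
\]
So $\varphi(S)^*=\psi(S^*)$ maps $\dom P$ onto itself, and $(\varphi(S)P)^*=P\psi(S^*)=\psi(Y)P$ with domain $\dom P$. Since $\varphi(S)$ and $\psi(Y)$ are invertible, $g(P)$ has relative bound $0$ with respect to both $\varphi(S)P$ and its adjoint. By the theorem of Hess and Kato \cite{HK}, $T$ is closed and
\[
 T^*=\psi(Y)P-\I g(P),\qquad\dom T^*=\dom P=\dom T.
\]

Next let $u\in\dom P$, $\|u\|=1$. Put $r:=(Pu,u)\ge4$ and $\gamma:=(g(P)u,u)$. By Jensen's inequality, $\gamma\le g(r)$. We have $(Tu,u)=r+\I\gamma+N$ with
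\[
 |N|=\Big|\sum_{j>k}\varphi_{j-k}\,p_ku_k\overline{u_j}\Big|\le\sum_{j\ge1}c\,p_{j-1}|u_j|\le\frac\gamma2+\delta.
\]
Hence $\RE(Tu,u)\ge r/2\ge1$ and
\[
 -f_-(1)\le-\delta\le\IM(Tu,u)\le\tfrac32g(r)+\delta\le\tfrac38f_+\big(\tfrac r2\big)+\tfrac12f_+(1)\le f_+\big(\tfrac r2\big).
\]
Thus $W(T)\subset\Omega$. Since $\dom T^*=\dom T$, the adjoint is accretive as well, so $T$ is $m$-sectorial and $T\in\cC(\Omega)$. The resolvent is compact because $P^{-1}$ is compact.

Finally,
\[
 T+T^*=XP,\qquad X:=\big(I+\varphi(S)\big)+\big(\psi(Y)-I\big).
\]
The first summand is the Toeplitz operator with symbol $1+\varphi$. It is Fredholm of index $-n$, see \cite[Chapt.~7]{Do}. The second summand is compact, so $X$ is Fredholm of index $-n$. Moreover, $X$ is injective because $T+T^*\ge2I$. Therefore $T+T^*$ is closed, symmetric and positive definite, and its range is closed of codimension $n$. Its deficiency indices are thus $(n,n)$.
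\end{proof}

\end{document}
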